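\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator\sgn{sgn}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Integer Exponents for Generating Sets of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every nontrivial finite algebra $\mathbb A$ the least number of generators of $\mathbb A^n$ is $b^n n^{r+o(1)}$ for some integers $b\ge1$ and $r\ge0$. If this number is not $\Omega(n)$, then it is $(\log n)^{1+o(1)}$.
\end{abstract}

\section{Main Results}

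For a finite algebra $\mathbb A$ of arbitrary signature, let $d_{\mathbb A}(n)$ be the least size of a generating set of $\mathbb A^n$. Zhuk~\cite{Zhuk} proved that $d_{\mathbb A}(n)$ is either bounded by a polynomial or is $\Omega(2^{n/2})$. We describe the possible growth on both sides of this dichotomy up to a factor $n^{o(1)}$.

\begin{thm}\label{main}
Let $\mathbb A$ be a finite algebra with $|A|\ge2$. There are integers $1\le b\le|A|$ and $r\ge0$ such that
$$d_{\mathbb A}(n)=\Omega(b^n n^r)\qquad\text{and}\qquad d_{\mathbb A}(n)\le b^n n^{r+o(1)}.$$
\end{thm}

Thus growth such as $n^{3/2}$, $n^2/\log n$, $(5/2)^n$ or $2^n\sqrt n$ is impossible. For $b=1$ and $r=0$ we prove more.

\begin{thm}\label{sublinear}
Let $\mathbb A$ be a finite algebra with $|A|\ge2$. Then either $d_{\mathbb A}(n)=\Omega(n)$, or
$\log_{|A|}n\le d_{\mathbb A}(n)\le(\log n)^{1+o(1)}$.
\end{thm}

Every pair $(b,r)$ occurs, and the term $o(1)$ in Theorem~\ref{main} cannot be dropped.

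\begin{thm}\label{examples}
For all integers $b\ge1$ and $r\ge0$ some finite algebra has growth $\Theta(b^nn^r\log n)$. If $(b,r)\ne(1,0)$, then some finite algebra has growth $\Theta(b^nn^r)$.
\end{thm}

Wiegold~\cite{Wiegold} showed that nontrivial finite groups have logarithmic or linear growth. Kearnes, Kiss and Szendrei extended this to algebras with a cube term~\cite{KKS2}, and realized every positive integer degree~\cite{KKS1}. Komkov~\cite{Komkov} realized $\Theta(b^nn^r)$, and also $\Theta(b^nn^r\log n)$ for $b>r+1$. So Theorem~\ref{examples} is largely known, and we include it only to show sharpness. To our knowledge, Zhuk's dichotomy was the only gap known for arbitrary finite algebras.

It is asked in~\cite{KKS1} whether growth strictly between logarithmic and linear exists. Theorem~\ref{sublinear} confines such growth to $(\log n)^{1+o(1)}$, but does not exclude it. More generally, we do not decide whether $n^{o(1)}$ in Theorem~\ref{main} can be replaced by $O(\log n)$.

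Section~\ref{secbase} adapts the argument of~\cite{Zhuk}, which uses Chen's switchability~\cite{Chen}. Lemma~\ref{prime} is the usual construction of a prime ideal. The use of spheres in Lemma~\ref{hash} goes back to Behrend~\cite{Behrend}; compare the induced matchings of~\cite{AMS}. Theorem~\ref{poly} is similar in spirit to the bootstrapping of hitting sets for algebraic circuits~\cite{AGS,KST}.

\section{The Base of the Exponent}\label{secbase}

Put $[n]=\{1,\dots,n\}$, and let $Q$ be a set of size $k$. A \emph{relation} on a finite set of variables $Z$ is a subset $F\subseteq Q^Z$. Its \emph{minor} along $\varphi\colon Z\to Z'$ is
$$F^\varphi=\{\gamma\in Q^{Z'}\mid\gamma\circ\varphi\in F\}.$$
A \emph{class} $\F$ is a collection of relations closed under minors. A \emph{hitting set} on $Z$ is a subset of $Q^Z$ that meets every nonempty member of $\F$ on $Z$. Let $d_\F(n)$ be the least size of a hitting set on $[n]$. This function is nondecreasing. If $F\in\F$ and $F^\varphi\ne\varnothing$, then a hitting set on $Z'$ pulls back to a set that meets $F$.

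The complements of the subuniverses of the powers of $\mathbb A$ form a class $\F$ over $Q=A$, and $d_\F=d_{\mathbb A}$. From now on we work with classes.

A \emph{clique} of $F$ is a set of variables on which every tuple of $F$ is injective. For positive integers $b$ and $t$, a class is \emph{$(b,t)$-bounded} if no nonempty member has more than $t/2$ disjoint cliques of size $b+1$. A tuple is \emph{flat} on a set if it takes at most $b$ values there.

\begin{lem}\label{cut}
Suppose $\F$ is $(b,t)$-bounded and $\varnothing\ne F\in\F$. For every linear order of the variables, some tuple of $F$ is flat on each part of a partition into at most $t+1$ intervals. In particular, given disjoint sets of variables, some tuple of $F$ is flat on all but at most $t$ of them.
\end{lem}

\begin{proof}
Choose a tuple of $F$ and a partition into $m$ intervals on which it is flat, with $m$ minimal. Within each interval identify the variables with equal values. Every tuple of this minor is flat on each interval. By minimality it is not flat on the union of two consecutive intervals.

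Take $\lfloor m/2\rfloor$ disjoint such unions. Keep identifying two variables of the same union as long as the minor stays nonempty. In the end each union is a clique of size greater than $b$. Hence $m\le t+1$. For the last claim, order the variables so that the given sets are intervals.
\end{proof}

\begin{lem}\label{base}
Suppose $\F$ has a nonempty member, and $b$ is least such that $\F$ is $(b,t)$-bounded for some $t$. Then $b\le k$, $d_\F(n)=\Omega(b^n)$ and $d_\F(n)=O(b^nn^t)$.
\end{lem}

\begin{proof}
A clique of a nonempty relation has at most $k$ variables, so $b\le k$. There are $O(b^nn^t)$ tuples of the kind given by Lemma~\ref{cut}, which proves the upper bound.

By the choice of $b$, there are nonempty members with arbitrarily many disjoint cliques of size $b$. So we can find $\alpha\in F\in\F$ and $n^b$ such cliques on which $\alpha$ takes the same values $v_1,\dots,v_b$.

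Let $\chi\colon[n]\to[b]$ be a surjective coloring. Map the cliques onto the transversals of the color classes, using every transversal and sending a variable with value $v_\beta$ to an element of color $\beta$. Send every other variable $z$ to $\alpha(z)\in Q$. We get a nonempty minor on $[n]\sqcup Q$, in whose tuples elements of different colors have different values. One tuple can have this property for at most $b^k$ colorings. Thus $d_\F(n+k)\ge b^{n-b-k}$.
\end{proof}

\section{Systems of Boxes}

This section contains the combinatorial reason why $r$ is an integer. We attach an integer rank to certain set systems. Large rank gives a lower bound (Lemma~\ref{test}), and small rank gives a matching upper bound (Lemma~\ref{hash}).

Fix a finite set $X$ and an integer $h\ge1$. A \emph{box} of length $l\ge1$ is a tuple $B=(B_1,\dots,B_h)$ of subsets of $X^l$, called its \emph{sides}. It is a \emph{point box} if all sides are singletons. The product $BC$ has sides $B_a\times C_a$. By $B[a\to S]$ we denote $B$ with side $a$ replaced by $S$.

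A \emph{system} is a nonempty set of boxes, called \emph{live} (the others are \emph{dead}), with the following properties.
\begin{itemize}
\item[(S1)] $BC$ is live if and only if both $B$ and $C$ are live.
\item[(S2)] A box with an empty side is dead. If $S\cap T=\varnothing$ and $B[a\to S]$, $B[a\to T]$ are dead, then $B[a\to S\cup T]$ is dead.
\end{itemize}

Systems will be obtained from ideals. A set $\N$ of boxes is an \emph{ideal} if membership of a product in $\N$ does not depend on the order of the factors, $B\in\N$ implies $BC\in\N$, and $B^j\in\N$ implies $B\in\N$.

\begin{lem}\label{prime}
Suppose an ideal $\N$ does not contain all boxes. Then there is a nonempty set $\Sigma$ of boxes, disjoint from $\N$, that satisfies \textup{(S1)} and the following. If $B^{(1)},\dots,B^{(m)}\notin\Sigma$, and for every box $C$
$$B^{(1)}C,\dots,B^{(m)}C\in\N\ \Rightarrow\ BC\in\N,$$
then $B\notin\Sigma$.
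\end{lem}

\begin{proof}
The powers of a box outside $\N$ avoid $\N$. By Zorn's lemma they lie in a maximal set $\Sigma$ that avoids $\N$ and is closed under products. If $B'\notin\Sigma$, then $(B')^jC\in\N$ for some $j\ge1$ and $C\in\Sigma$. Hence $(B'C)^j\in\N$ and $B'C\in\N$. So no product with the factor $B'$ lies in $\Sigma$, which gives (S1). Multiplying such boxes $C$, we find one $C\in\Sigma$ with all $B^{(i)}C\in\N$. Then $BC\in\N$, so $B\notin\Sigma$.
\end{proof}

Fix a system. A side $a\in[h]$ is \emph{regular} if, for all $B$ and disjoint $S,T$, the box $B[a\to S]$ is dead whenever $B[a\to S\cup T]$ and $B[a\to T]$ are dead. Let $J$ be the set of irregular sides.

In a \emph{labelled box} $B$, each element of each regular side has a label. A \emph{subbox} is obtained by keeping a set of labels on each regular side. Keeping one label $g_a$ on each regular side gives the \emph{cell} $B(g)$. The \emph{support} is the set of all $g$ such that $B(g)$ is live. By (S2), a box with empty support is dead.

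\begin{lem}\label{cells}
Two subboxes with the same support are both live or both dead.
\end{lem}

\begin{proof}
Shrink either subbox to their intersection, one side at a time. Each removed piece has empty support, so it is dead. By (S2) and regularity its removal does not change whether the box is live.
\end{proof}

Next we show that one dead box with two live halves lets us use integer coefficients. Suppose $a$ is regular, $C$ is dead, $C_a=P^+\sqcup P^-$, and both boxes $C[a\to P^\pm]$ are live. Let $B$ be a box and $\lambda\colon B_a\to Z$ a map to a finite set. For $U\subseteq Z\times\{+,-\}^c$, let $[U]$ be the box $BC^c$ with side $a$ replaced by
$$\bigcup_{(z,w)\in U}\lambda^{-1}(z)\times P^{w_1}\times\dots\times P^{w_c}.$$
The \emph{weight} of $U$ is $\sum_{(z,w)\in U}\sgn(w)e_z\in\Z^Z$, where $\sgn(w)$ is the product of the signs in $w$.

\begin{lem}\label{signs}
There is a subgroup $\Lambda\le\Z^Z$ such that, for all $c$ and $U$, the box $[U]$ is dead if and only if the weight of $U$ lies in $\Lambda$.
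\end{lem}

\begin{proof}
Call $U$ dead if $[U]$ is dead. Dead sets are closed under disjoint unions and under removal of dead subsets.

A pair $\{(z,w),(z,w')\}$ is dead if $w$ and $w'$ differ in one place, since its box has the factor $C$. The same holds at every odd distance, by induction. Indeed, for a shortest path $w,u,v,\dots,w'$ we have $\{w,w'\}=(\{w,u\}\cup\{v,w'\})\setminus\{u,v\}$. Hence every set of weight zero is dead.

Let $\Lambda$ be the set of weights of dead sets. By (S1), appending the same sign to all words of a set does not change whether it is dead. Given $U$ and $V$, pad them with pluses to a common length, append $+$ to $U$ and $-$ to $V$, and let $W$ be the union. Its weight is the difference of their weights. If $U$ and $V$ are dead, so is $W$, and thus $\Lambda$ is a subgroup. If $V$ is dead and the weights are equal, then $W$ is dead, and hence so is $U$.
\end{proof}

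Let $K$ be a nonempty set of regular sides. A \emph{cancellation on $K$} is a dead labelled box $C$ in which the sides from $K$ are labelled by $+$ and $-$, the other regular sides have a single label, and exactly two cells are live: the all-plus cell and the all-minus cell.

Label the sides of $C^c$ from $K$ by words in $\{+,-\}^c$. A cell is live exactly when all these words are equal. Apply Lemma~\ref{cells}, and Lemma~\ref{signs} with $B$ live and $|Z|=1$. We get a subgroup $\Lambda_C\le\Z$ such that the subbox of $C^c$ with label sets $U_a$, $a\in K$, is dead if and only if
\begin{equation}\label{weight}
\sum_{w\in\bigcap_aU_a}\sgn(w)\in\Lambda_C.
\end{equation}
Since some cells are live, $\Lambda_C\ne\Z$.

The \emph{rank} of the system is the maximum of $|J|+|K|$, where $K$ is empty or carries a cancellation.

An \emph{$n$-test} is a set $\mathcal I$ of tuples $(I_1,\dots,I_h)$ of subsets of $[n]$ with the following property. Suppose each side $B_a$ of a box is split into possibly empty parts $B_{a,1},\dots,B_{a,n}$, and some box $(B_{a,i_a})_{a}$ is live. Then $(\bigcup_{i\in I_a}B_{a,i})_{a}$ is live for some $I\in\mathcal I$.

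\begin{lem}\label{test}
In a system of rank $\rho$ every $n$-test has at least $n^\rho$ elements.
\end{lem}

\begin{proof}
Let $\rho=|J|+|K|$ and assume $|\mathcal I|<n^\rho$. There are $i_a\in[n]$, $a\in J$, such that fewer than $n^{|K|}$ tuples $I\in\mathcal I$ have $I_a=\{i_a\}$ for all $a\in J$. Call these tuples relevant.

For $a\in J$ take $B$ and disjoint $S,T$ such that $B[a\to S]$ is live, while $B[a\to T]$ and $B[a\to S\cup T]$ are dead. Replace side $a$ of $B^n$ by the union of the part $S^n$, numbered $i_a$, and the parts $S^{i-1}\times T\times S^{n-i}$, numbered $i$, for $i\ne i_a$. Each part $i\ne i_a$ gives a dead box, both alone and together with part $i_a$. So the restriction to $I_a$ is live if and only if $I_a=\{i_a\}$.

If $K=\varnothing$, there are no relevant tuples. Otherwise let $C$ be a cancellation on $K$. There is a nonzero integer vector $(u_p)_{p\in[n]^K}$ whose sum over $\prod_{a\in K}I_a$ is zero for every relevant $I$. We may assume that its entries have greatest common divisor $1$. For large $c$ choose disjoint sets $U_p\subseteq\{+,-\}^c$ with $\sum_{w\in U_p}\sgn(w)=u_p$. On side $a\in K$ of $C^c$ keep only the labels from these sets, and give those from $U_p$ the number $p_a$. By~\eqref{weight}, the restriction to every relevant $I$ is dead. The restriction to a single $p$ with $u_p\notin\Lambda_C$ is live.

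Multiply the boxes just constructed and one arbitrary live box. Number each side from $J\cup K$ according to its own factor, and give all elements of the other sides the number $1$. Some choice of one part on each side is live, but no $I\in\mathcal I$ gives a live box. This is a contradiction.
\end{proof}

\begin{lem}\label{key}
Let $\Gamma$ be a subgroup of $(\Z^M)^{[h]\setminus J}$. Suppose some dead box with labels in $\Z^M$ has a nonempty support contained in a coset of $\Gamma$. Then there is a cancellation on $\{a\mid g_a\ne0\}$ for some nonzero $g\in\Gamma$.
\end{lem}

\begin{proof}
Call a regular side \emph{active} if its label is not constant on the support. Among the boxes in the statement choose $B$ with the fewest active sides, and then with the smallest support $G$. By Lemma~\ref{cells} we have $|G|\ge2$, and we may delete all labels that do not occur in $G$.

Let $a$ be active, with labels $Z=\{z_1,\dots,z_n\}$, and put $G_i=\{g\in G\mid g_a=z_i\}$. We claim that every $G_i$ is a singleton.

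Let $P^+\subseteq B_a$ consist of the elements labelled $z_1$, and put $P^-=B_a\setminus P^+$. The box $B[a\to P^+]$ has fewer active sides than $B$, so it is live. By regularity $B[a\to P^-]$ is live too. Apply Lemma~\ref{signs} with $C=B$ to the box $B^n$, whose side $a$ is labelled by $Z^n$. The group $\Lambda$ contains the indicator of every axis-parallel line in $Z^n$, because the corresponding box has the factor $B$. Consider the vector
$$\sum_{\pi\in S_n}\sgn(\pi)\,e_{z_{\pi(1)}}\otimes\dots\otimes e_{z_{\pi(n)}}.$$
It is alternating and multilinear in $e_{z_1},\dots,e_{z_n}$, so it is unchanged if $e_{z_1}$ is replaced by $\sum_ie_{z_i}$. Hence it is a signed sum of lines and lies in $\Lambda$. Therefore the box $B'=[U]$ is dead, where
$$U=\{((z_{\pi(1)},\dots,z_{\pi(n)}),\sgn\pi)\mid\pi\in S_n\}.$$

A \emph{fine cell} of $B'$ is obtained by fixing the label tuples $g^1,\dots,g^n$ of the first $n$ factors. By (S1), it is live exactly when this list has one element from each $G_i$. Now label the elements of each regular side of $B'$ by the sum of their first $n$ labels. The support lies in $G_1+\dots+G_n$, hence in a coset of $\Gamma$. Side $a$ is no longer active, and no new side is active. By the choice of $B$, this support is empty.

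Let $\bar g_i$ be the lexicographically largest element of $G_i$. The cell $B''=B'(\bar g_1+\dots+\bar g_n)$ is dead, and its live fine cells are the rearrangements of $(\bar g_1,\dots,\bar g_n)$. Starting with $B''$, restrict factor $i$ to the labels $\bar g_i$ for $i=1,\dots,n$ in turn. The last box is live, so at some step $i$ a dead box becomes live. Label that dead box by its $i$-th factor. Its support is a nonempty subset of $\{\bar g_1,\dots,\bar g_n\}\subseteq G$. By minimality $|G|=n$, which proves the claim.

Thus any two elements of $G$ differ exactly on the set $K$ of active sides. Fix $g\in G$. On each side $a\in K$ rename the label $g_a$ as $+$ and all other labels as $-$. The all-plus cell is live, and the mixed cells are dead by (S2). The all-minus cell is live, since otherwise $B$ would be live by Lemma~\ref{cells}. This is a cancellation on $K$.
\end{proof}

Given a set $\Xi$ of partitions of $X$, a box of length $1$ is \emph{standard} if all its sides are blocks of the same partition from $\Xi$.

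For integers $t\ge1$, $r\ge0$ and $M\ge2$ put $X_M=\{0,\dots,M-1\}^M$. For all $y_1,\dots,y_r\in\{0,\dots,t^rM\}^M$, partition $X_M$ according to the value of
$$\bigl(\langle x,x\rangle,\langle x,y_1\rangle,\dots,\langle x,y_r\rangle\bigr).$$
Let $\Xi_M$ be the set of these partitions, and $\mu$ their largest number of blocks. For fixed $t,r$ and $M\to\infty$ we have
\begin{equation}\label{sizes}
|\Xi_M|\le|X_M|^{r+o(1)},\qquad\mu=|X_M|^{o(1)}.
\end{equation}

\begin{lem}\label{hash}
For $X=X_M$ and $\Xi=\Xi_M$, every system with $h\le t$ and rank at most $r$ has a live standard box. If $r=0$, the same holds for $X=\{0,1\}$ with $\Xi$ consisting of the one-block partition.
\end{lem}

\begin{proof}
By (S2) and (S1) there is a live point box of length $1$. Put $\rho=r-|J|$, and for a point box $x=(x_a)$ put
$$\sigma(x)=\Bigl(\sum_{a\notin J}a^{i-1}x_a\Bigr)_{i\in[\rho]}.$$
Choose a live point box $x$ of length $1$ with the largest Euclidean norm $\|\sigma(x)\|$. As $y_1,\dots,y_r$ take the points $x_a$, $a\in J$, and the $\rho$ components of $\sigma(x)$. Let $B_a$ be the block containing $x_a$ in the resulting partition. Then $B_a=\{x_a\}$ for $a\in J$.

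Every point box $x'$ inside $B$ satisfies $\langle\sigma(x'),\sigma(x)\rangle=\|\sigma(x)\|^2$. If $x'$ is live, this forces $\sigma(x')=\sigma(x)$. Label each point by itself. The support of $B$ is then nonempty and lies in a coset of $\ker\sigma$. By the Vandermonde determinant, a nonzero element of $\ker\sigma$ is nonzero on more than $\rho$ sides. If $B$ were dead, Lemma~\ref{key} would make the rank greater than $r$.

For the last claim, rank $0$ means that $J=\varnothing$ and there are no cancellations. Apply Lemma~\ref{key} to $(X,\dots,X)$ with $\Gamma=\Z^h$.
\end{proof}

\section{Proof of Theorem 1 in the Polynomial Case}

We show that one sufficiently small hitting set improves the exponent by a whole unit.

\begin{thm}\label{poly}
Suppose $\F$ is $(1,t)$-bounded, $r\ge0$ is an integer, and
$$k^{t^2}d_\F(t^2n+k)<n^{r+1}$$
for some $n$. Then $d_\F(N)\le N^{r+o(1)}$. If $r=0$, there is also an $s$ such that, for every $l$, every nonempty member of $\F$ on $\{0,1\}^l$ contains a tuple $\{0,1\}^l\to Q$ that depends on at most $s$ coordinates.
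\end{thm}

Fix a $(1,t)$-bounded class $\F$ and a pair $X,\Xi$ from Lemma~\ref{hash}. Let $Y$ be a finite set. A tuple on $X^l\times Y$ is \emph{reducible} if, for some $i\in[l]$ and $\xi\in\Xi$, it depends on the $i$-th coordinate only through its $\xi$-block. An \emph{obstacle} is a member of $\F$ on $X^l\times Y$ that contains no reducible tuple.

A \emph{family} $\cS$ is a finite list of disjoint, possibly empty, subsets of $X^l$. Together with the complement of their union they form the partition of $\cS$. We call $\cS$ \emph{bad} if, for some $Y$, some obstacle contains a tuple that is constant on $P\times\{y\}$ for every block $P$ of this partition and every $y\in Y$. Otherwise $\cS$ is \emph{good}.

The empty family is good. Goodness is preserved by permuting coordinates and by merging or deleting members. An obstacle on $X^{l+l'}\times Y$ is also an obstacle on $X^l\times(X^{l'}\times Y)$, which gives the following property.
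\begin{itemize}
\item[(G)] Let $\cS$ be a good family on $X^l$. A family on $X^{l+l'}$ is good if, on every slice $X^l\times\{x'\}$, its partition is refined by that of $\cS$. In particular, it is good if all its members have the form $S\times T$ with $S\in\cS$.
\end{itemize}

Put $\cS^s=\{S^s\mid S\in\cS\}$ and $\cS\times\cW=\{S\times W\mid S\in\cS,\ W\in\cW\}$, and let $\cS^{\times s}=\cS\times\dots\times\cS$. We call $\cS$ \emph{null} if $\cS^s$ is good for some $s$, and hence for all larger $s$.

\begin{lem}\label{null}
The following are equivalent:
\begin{enumerate}
\item $\cS$ is null;
\item every subfamily of $\cS$ with at most $t$ members is null;
\item $\cS^{\times s}$ is good for some $s$.
\end{enumerate}
In particular, merging members of a null family gives a null family.
\end{lem}

\begin{proof}
Clearly $3\Rightarrow1\Rightarrow2$, and condition 3 is preserved by merging. Assume 2, with $\cS$ nonempty. Any $t$ long words over $\cS$ have many positions with the same column of $t$ letters. So by (G), for large $s$ every subfamily of $\cT=\cS^{\times s}$ with at most $t$ members is good. We show that $\cT^{\times(t+1)}$ is good.

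First note that a bad partition $\Pi$ with linearly ordered blocks has a bad coarsening into at most $t+1$ intervals. To see this, apply Lemma~\ref{cut} to the nonempty minor of an obstacle on $\Pi\times Y$, listing the sets $\Pi\times\{y\}$ one after another. Consequently, given disjoint groups of blocks, we can merge all but at most $t$ of the groups, each into one block, and keep the partition bad.

Let $T_0$ be the complement of $\bigcup\cT$, and let $U$ be a nonempty set of words of length $t+1$ over $\cT$. An \emph{exit} of $U$ is a word $uT$, with $T\in\cT\cup\{T_0\}$, such that $u$ is a proper prefix of a word from $U$ and $uT$ is not a prefix of any word from $U$. The cylinders defined by the words of $U$ and by its exits form a partition $\Pi_U$.

Assume that $\cT^{\times(t+1)}$ is bad. Then $\Pi_U$ is bad when $U$ is the set of all words. Order its blocks lexicographically and take a bad coarsening with at most $t$ cuts. For each cut choose a word over $\cT$ of length $t+1$ that extends the longest common prefix of the two adjacent blocks. If there are no cuts, choose any word. For this new set $U$ we have $|U|\le t$, and $\Pi_U$ refines the coarsening, so it is bad.

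Group the exits $uT$ of $U$ according to $u$, and merge all but at most $t$ groups so that the partition stays bad. For some $i\in\{0,\dots,t\}$ all groups with $|u|=i$ have been merged. Fix the points in all factors except the $(i+1)$-th. On this slice the partition is refined by that of the family $\{w_{i+1}\mid w\in U\}$, which is good. This contradicts (G).
\end{proof}

For $\cS=(S_1,\dots,S_n)$ and a partition $\theta$ of $[n]$, let $\cS/\theta$ be obtained by merging the members within each block of $\theta$.

\begin{lem}\label{merge}
For every $n$ there is a set $\Theta$ of at most $d_\F(tn+k)$ partitions of $[n]$, each with at most $k^t$ blocks, such that a family $\cS=(S_1,\dots,S_n)$ is null whenever $\cS/\theta$ is null for all $\theta\in\Theta$.
\end{lem}

\begin{proof}
Take a smallest hitting set $H$ on $([n]\times[t])\sqcup Q$. For $\gamma\in H$ let $\theta_\gamma$ be the kernel of $i\mapsto(\gamma(i,1),\dots,\gamma(i,t))$. These partitions form $\Theta$.

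Suppose $\cS\times\cW$ is bad. Some obstacle then has a nonempty minor on $([n]\times\cW\times Y)\sqcup Y$, where the last summand corresponds to the complement of the family. By Lemma~\ref{cut} this minor contains a tuple $\alpha$ that is constant on all but at most $t$ of the rows $[n]\times\{W\}\times\{y\}$. Map the exceptional rows to distinct rows of $[n]\times[t]$, and every other variable $z$ to $\alpha(z)\in Q$. The new minor is nonempty, so it contains some $\gamma\in H$. Pulling $\gamma$ back shows that $(\cS/\theta_\gamma)\times\cW$ is bad.

If $\cS$ is not null, then $\cS^{\times s}$ is bad for every $s$. Treating its factors in turn, we get a bad product $\cS/\theta_1\times\dots\times\cS/\theta_s$ with all $\theta_i\in\Theta$. For large $s$ some factor occurs many times. If every $\cS/\theta$ were null, this product would be good by Lemma~\ref{null} and (G).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
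We first show that every family is null. Assume not. By Lemma~\ref{null}, an inclusion-minimal non-null family has at most $t$ members. Choose such a family $\tau=(T_1,\dots,T_h)$ with $h$ as large as possible, and regard it as a box. For every box $B$ the sides of $\tau B$ form a family. Put
$$\N=\{B\mid\tau B\text{ is null}\}.$$
By (G) and invariance under permutations of coordinates, $\N$ is an ideal. Also $\tau\notin\N$.

For each $a\in[h]$ let $B_{a,1},B_{a,2},\dots$ be finitely many disjoint subsets of $X^l$. We claim that
\begin{equation}\label{transversal}
\{T_a\times B_{a,i}\}_{a,i}\text{ is null}\iff\text{all boxes }(B_{a,i_a})_a\text{ lie in }\N.
\end{equation}
A subfamily that omits some index $a$ is null, by (G) and the minimality of $\tau$. So a minimal non-null subfamily uses every $a$. By the maximality of $h$ it uses every $a$ exactly once. This proves~\eqref{transversal}.

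By~\eqref{transversal} and merging, (S2) holds with ``in $\N$'' in place of ``dead''. Next apply Lemma~\ref{merge} to the index set $[h]\times[n]$. For each $\theta\in\Theta$ take all tuples $(I_1,\dots,I_h)$ in which $I_a$ is a block of the restriction of $\theta$ to $\{a\}\times[n]$. We obtain a set $\mathcal I$ with
$$|\mathcal I|\le k^{th}d_\F(thn+k)<n^{r+1}.$$
Suppose $(\bigcup_{i\in I_a}B_{a,i})_a\in\N$ for all $I\in\mathcal I$, and put $\cS=\{T_a\times B_{a,i}\}_{a\in[h],\,i\in[n]}$. By~\eqref{transversal} and merging, every $\cS/\theta$ is null. Hence $\cS$ is null, and all boxes $(B_{a,i_a})_a$ lie in $\N$.

These implications remain valid after all boxes are multiplied by any box $C$. So Lemma~\ref{prime} gives a system, disjoint from $\N$, in which $\mathcal I$ is an $n$-test. By Lemma~\ref{test} its rank is at most $r$, and by Lemma~\ref{hash} it has a live standard box $B$. But $\tau B$ is good, because the tuples that could make it bad are all reducible. Thus $B\in\N$, a contradiction.

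In particular, the singletons of $X$ form a null family. By Lemma~\ref{null}, for some $s$ the singletons of $X^s$ form a good family. This means that every nonempty member of $\F$ on $X^s\times Y$, for any $Y$, contains a reducible tuple.

Let $F$ be a nonempty member on $X^l$. As long as at least $s$ factors $X$ remain, we can replace one of them by a quotient $X/\xi$, $\xi\in\Xi$, and keep the minor nonempty. For $X=\{0,1\}$ this proves the second claim. For $X=X_M$ we obtain a nonempty minor along one of at most $(|\Xi|+1)^l$ maps, each to a set of size at most $|X|^s\mu^l$. Since $d_\F(m)=O(m^t)$ by Lemma~\ref{cut},
$$d_\F(|X|^l)=O\bigl(((|\Xi|+1)\mu^t)^l\bigr)\qquad(l\to\infty).$$
As $M$ is arbitrary, monotonicity and~\eqref{sizes} give $d_\F(N)\le N^{r+o(1)}$.
\end{proof}

Now let $\F$ be the class of an algebra $\mathbb A$, and take $b,t$ from Lemma~\ref{base}. Let $r$ be the largest integer with $d_\F(n)=\Omega(b^nn^r)$. Then $0\le r\le t$ and
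\begin{equation}\label{liminf}
\liminf_{n\to\infty}\frac{d_\F(n)}{b^nn^{r+1}}=0.
\end{equation}
If $b=1$, then Theorem~\ref{poly} applies and gives Theorem~\ref{main}.

\section{Proof of Theorem 1 in the Exponential Case}

Keep $\F,b,t,r$ as above and suppose $b\ge2$. We split off the factor $b^n$ and apply Theorem~\ref{poly} to what remains.

Consider a member of $\F$ with \emph{main} variables $Z\times[b]$, \emph{core} variables $[L]\times[b]$, $j$ \emph{special} variables and $k$ \emph{free} variables. The second coordinate of a main or core variable is its \emph{color}. The relation is \emph{rigid} if, in each of its tuples, every core variable differs from all special variables and from all main and core variables of other colors.

We regard the projection of a rigid relation to its main variables as a subset of $(Q^b)^Z$. These projections, with dummy variables allowed, form a class $\G_{j,L}$ over $Q^b$.

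\begin{lem}\label{rigid}
There is an $L$ such that $d_{\G_{j,L}}(N)\le N^{r-j+o(1)}$ for $0\le j\le r$, and $d_{\G_{j,L}}=0$ for $r<j\le t$.
\end{lem}

\begin{proof}
For $L>t$ the class $\G_{j,L}$ is $(1,2t)$-bounded. Indeed, take a nonempty rigid relation and disjoint pairs $\{z_i,z_i'\}\subseteq Z$, $i\in[t+1]$. By Lemma~\ref{cut}, for some $i$ a tuple is flat on $\{z_i,z_i'\}\times[b]$ together with the core variables $\{i\}\times[b]$. By rigidity, $(z_i,\beta)$ and $(z_i',\beta)$ both have the value of $(i,\beta)$ for every $\beta$. So this pair is not a clique.

Let $\varepsilon>0$. By~\eqref{liminf}, for arbitrarily large $m$ there is a hitting set $H$ for $\F$ on $m+k$ coordinates with $|H|\le\varepsilon b^mm^{r+1}$. The implied constants below do not depend on $m$ or $\varepsilon$. Fix $j\le t$.

Declare the last $k$ coordinates free. Among the first $m$ coordinates choose $j$ special ones uniformly at random. Independently give each remaining coordinate a uniformly random color, and make it main with probability $1/(2b)$ and core otherwise. Call $\gamma\in H$ \emph{admissible} if no core coordinate shares its value with a special coordinate or with a coordinate of another color.

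Let $w_q$ be the number of occurrences of $q\in Q$ in the first $m$ coordinates of $\gamma$, and let $j_q$ of them be special. Given numbers $(j_q)$ occur with probability $O(m^{-j}\prod_qw_q^{j_q})$. Fix the special coordinates. Admissibility is then a conjunction of independent events, one for each $q$.
\begin{itemize}
\item If $j_q>0$, all other occurrences of $q$ must be main. This has probability $(2b)^{j_q-w_q}$.
\item If $j_q=0$, the occurrences must all be main or all have one color. This has probability at most $(b+1)b^{-w_q}$.
\end{itemize}
Since $w^t2^{-w}$ is bounded, $\gamma$ is admissible with probability $O(b^{-m}m^{-j})$.

Put $n=\lfloor m/(4b^2)\rfloor$. With probability tending to $1$, each color has at least $n$ main and at least $k$ core coordinates. By Markov's inequality we can fix such an outcome with $O(\varepsilon n^{r+1-j})$ admissible tuples. Index $n$ main coordinates of each color by $[n]\times[b]$.

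Put $L=m$, and let $F$ be rigid with $Z\subseteq[n]$ and $\alpha\in F$. Send its main, special and free variables to the corresponding coordinates. For each color, the number of unused coordinates is between $k$ and $L$. So we can map the core variables of that color onto them, identifying only variables with equal values in $\alpha$. This minor is nonempty, so it contains a tuple of $H$, and by rigidity that tuple is admissible. Restricting the admissible tuples to $[n]\times[b]$, we get
$$d_{\G_{j,L}}(n)=O(\varepsilon n^{r+1-j}).$$

Take $\varepsilon$ small and $m$ large. For $j\le r$, Theorem~\ref{poly} applies with $k^b$, $2t$, $r-j$ in place of $k$, $t$, $r$. For $j>r$ we get $d_{\G_{j,L}}(n)=0$. A nonempty relation over $Q^b$ has a nonempty minor on any $n\ge k^b$ variables, so in this case all members are empty.
\end{proof}

\begin{lem}\label{reduction}
For every fixed $L$,
$$d_\F(N)\le b^N(\log N)^{O(1)}\Bigl(1+\sum_{j=0}^tN^jd_{\G_{j,L}}(N)\Bigr).$$
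\end{lem}

\begin{proof}
Let $N$ be large, $\ell=\lceil\log^2N\rceil$, and let $F$ be a nonempty member on $[N]$.

Suppose a tuple of $F$ takes fewer than $b$ values on some interval of length $\ell$. Then $F$ has a nonempty minor along one of at most $N(b-1)^\ell$ maps to a set of size $N-\ell+b-1$. By Lemma~\ref{base}, all such $F$ are met by a single set of $o(b^N)$ tuples. So assume that every tuple of $F$ takes at least $b$ values on every interval of length $\ell$. We find a nonempty rigid minor of $F$ along a map from a short list.

\emph{Step 1.} Take $\alpha\in F$ and at most $t$ cuts as in Lemma~\ref{cut}. Divide $[N]$ into $\ell^2$ nearly equal intervals. Let $D$ be a union of $t$ of them that contains the left neighbor of every cut. Then $|D|=O(N/\ell^2)$, and $\alpha$ is flat on each maximal interval of $[N]\setminus D$. The longest such interval contains $\Omega(N/\ell)$ disjoint intervals of length $\ell$, which we call chunks. On all chunks $\alpha$ takes the same values $v_1,\dots,v_b$.

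Put $L'=L+t$ and $W=[L']^{t+1}$. The elements of $[L']\sqcup(D\times W)$ are called \emph{sites}. Two sites, possibly equal, are \emph{linked} if one of them lies in $[L']$ or both lie in the same set $\{p\}\times W$. There are $O(|D|)$ linked pairs. So by a fixed rule we can assign a separate chunk to every triple $(\sigma,\sigma',\beta)$, where $\sigma,\sigma'$ are linked and $\beta\in[b]$.

In this chunk send the positions with value $v_\beta$ to a variable $(\sigma,\beta)$, and those with value $v_{\beta'}$, $\beta'\ne\beta$, to $(\sigma',\beta')$. Keep the variables of $D$, and send every remaining position $z$ to $\alpha(z)\in Q$. We get a nonempty minor $F_1$. Every tuple takes at least $b$ values on every chunk, so in all tuples of $F_1$
\begin{equation}\label{linked}
(\sigma,\beta)\text{ and }(\sigma',\beta')\text{ differ whenever }\sigma,\sigma'\text{ are linked and }\beta\ne\beta'.
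\end{equation}
For a given $D$, the map is determined by the restriction of $\alpha$ to $[N]\setminus D$. So there are $O(b^{N-|D|})$ possible maps.

\emph{Step 2.} For a word $u$ over $[L']$ of length at most $t+1$, let $W_u\subseteq W$ be the set of its extensions. We say that $p\in D$ is \emph{$u$-attached} in a tuple of $F_1$ if the tuple is flat on $\{p\}\cup(\{p\}\times W_u\times[b])$. By~\eqref{linked}, this means that the value of $(p,w,\beta)$ does not depend on $w\in W_u$, and $p$ has one of these $b$ values.

Let $e(u)$ be the least number of elements of $D$ that are not $u$-attached, taken over all tuples of $F_1$. By Lemma~\ref{cut}, $e(u)\le t$. Also $e(ui)\le e(u)$. Starting with the empty word, append a letter as long as this decreases $e$. We reach a word $u$ of length at most $t$ such that $e(ui)=e(u)$ for all $i\in[L']$. Put $j=e(u)$.

Take a tuple whose set $E$ of elements that are not $u$-attached has size $j$. For each $p\in D\setminus E$, identify the sites in $\{p\}\times W_u$ color by color, and identify $p$ with the resulting variable that has its value. The minor is nonempty.

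Apply Lemma~\ref{cut} to this minor and the disjoint sets $(\{i\}\cup(E\times W_{ui}))\times[b]$, $i\in[L']$. Some tuple is flat on those with $i\in I$, where $|I|=L$. By~\eqref{linked}, on each of these sets its value depends only on the color. For each $i\in I$, identify the sites in $E\times W_{ui}$ with the site $i$, color by color. We get a nonempty minor $F_2$. The identifications of this step can be chosen in $O(N^jb^{|D|})$ ways.

\emph{Step 3.} We claim that $F_2$ is rigid, with core variables $I\times[b]$, special variables $E$ and free variables $Q$. The other sites give the main variables. By~\eqref{linked}, only the special variables need checking. Suppose $p\in E$ has the value of $(i,\beta)$, $i\in I$, in some tuple. Then $p$ and all elements of $D\setminus E$ are $ui$-attached in the corresponding tuple of $F_1$. This contradicts $e(ui)=j$.

There are at most $N$ sites. Take a smallest hitting set for $\G_{j,L}$ on the main sites, and extend its tuples in all $O(1)$ ways to the other variables. The resulting set meets $F_2$. For given $D$ and $j$ we have used $O(b^NN^j)$ maps, and there are at most $\ell^{2t}$ sets $D$. Pulling back along all these maps proves the bound.
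\end{proof}

Lemmas~\ref{rigid} and~\ref{reduction} give $d_\F(N)\le b^NN^{r+o(1)}$, and Theorem~\ref{main} is proved.

\section{Proof of Theorem 2 and Theorem 3}

For sublinear growth, the last claim of Theorem~\ref{poly} already gives the bound $O(\log^sn)$. To reduce the exponent to $1+o(1)$, we take linear combinations of the coordinates modulo different primes.

Let $p_1,\dots,p_h$ be distinct primes. A set $R\subseteq\Z_{p_1}^n\times\dots\times\Z_{p_h}^n$ is \emph{closed} if, whenever all components but one are fixed, the values of the remaining component that give an element of $R$ form a subgroup.

\begin{lem}\label{primes}
For every $\varepsilon>0$ there are arbitrarily large $n$ and sets $R_0\subseteq\prod_a\Z_{p_a}^n$ of size at most $n^{1+\varepsilon}$ that lie in no proper closed set.
\end{lem}

\begin{proof}
Take $X=X_M$ and $\Xi=\Xi_M$ for $t=h$ and $r=1$. Identify a box with the tuple of indicator vectors of its sides. Let $R_l$ be the closure of the set of products of $l$ boxes of length $1$ in which one factor is standard and the others are point boxes. These sets are invariant under permutations of the $l$ coordinates. Multiplication by a box of length $l'$ maps $R_l$ into $R_{l+l'}$: this is clear for a point box, and the general case follows by adding on one side at a time. Hence the boxes that have a power in $\bigcup_lR_l$ form an ideal $\N$.

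Suppose all $B[a\to S_i]$ lie in $\N$, and the indicator of $S$ is a linear combination of the indicators of the $S_i$ modulo $p_a$. Then $B[a\to S]\in\N$. Indeed, expand side $a$ of a high power of this box. Every term contains some factor $B[a\to S_i]$ many times.

Assume that $\N$ does not contain all boxes. Lemma~\ref{prime} gives a system whose dead boxes are closed under the same linear combinations. In particular, all sides are regular.

Let $C$ be a cancellation on $K$, and let $a\in K$. For large $c$ choose a negative word $w_0$ and distinct positive words $w_1,\dots,w_{p_a}$ in $\{+,-\}^c$. By~\eqref{weight}, restricting side $a$ of $C^c$ to $\{w_0,w_i\}$ gives a dead box. Adding these modulo $p_a$, we see that the restriction to $\{w_1,\dots,w_{p_a}\}$ is dead. So $p_a\in\Lambda_C$ for every $a\in K$. Since $\Lambda_C\ne\Z$, we have $|K|=1$. The rank is therefore at most $1$, and Lemma~\ref{hash} gives a live standard box. This is impossible, since standard boxes lie in $R_1$.

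So every box lies in $\N$. By the pigeonhole principle, for some $l_0$ all point boxes of length $l_0$ lie in $R_{l_0}$. Put $n=|X|^l$ and consider products of $l$ boxes of length $1$, each standard or a point box. Let $R_0$ consist of those with fewer than $l_0$ nonstandard factors. By induction on the number of nonstandard factors, the closure of $R_0$ contains all these products. So it contains all point boxes, and hence everything. Finally,
$$|R_0|\le|X|^{hl_0}(|\Xi|\mu^h+1)^l.$$
By~\eqref{sizes}, this is at most $n^{1+\varepsilon}$ if first $M$ and then $l$ are taken large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sublinear}]
A generating set of $\mathbb A^n$ separates the $n$ coordinates, which gives the lower bound. Suppose $d_{\mathbb A}(n)$ is not $\Omega(n)$, and let $\F$ be the class of $\mathbb A$. By Lemma~\ref{base} we have $b=1$, so Theorem~\ref{poly} applies with $r=0$ and provides a number $s\ge1$.

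We say that an indexed family of functions on $V$ \emph{sees} a member $F\subseteq Q^V$ if some tuple of $F$ is a function of their values. In that case a subfamily of size at most $s$ sees $F$. Indeed, write all values in binary and apply Theorem~\ref{poly} to the minor along the resulting map $V\to\{0,1\}^l$.

Let $E_h(l)$ be the least number with the following property. For any finite $V$ and $f_1,\dots,f_h\colon V\to\{0,1\}^l$, some set of at most $E_h(l)$ tuples meets every member that is seen by this family but by no proper subfamily. Then $E_h$ is finite and nondecreasing, $E_h=0$ for $h>s$, and
$$d_\F(2^l)\le E_1(l)+k.$$

Fix $h\le s$, distinct primes $p_1,\dots,p_h$, and $w\ge1$ with all $p_a\le2^w$. Take $n$ and $R_0$ from Lemma~\ref{primes}. We claim that
\begin{equation}\label{recursion}
E_h(nl)\le n^{1+\varepsilon}E_h(wl)+C_n\sum_{h<h'\le s}E_{h'}(wl),
\end{equation}
where $C_n$ does not depend on $l$.

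Write $f_a=(f_{a,1},\dots,f_{a,n})$ with $f_{a,i}\colon V\to\{0,1\}^l$. For $v\in\Z_{p_a}^n$ put $g_{a,v}=\sum_iv_if_{a,i}\bmod p_a$. Its values can be written with $wl$ bits. Call $(g_{1,v_1},\dots,g_{h,v_h})$ a transversal. Take the sets of tuples provided by $E_h(wl)$ for the transversals indexed by $R_0$. Add the sets provided by $E_{h'}(wl)$ for all subfamilies of $(g_{a,v})$ of size $h'$, where $h<h'\le s$. The size of the union is at most the right side of~\eqref{recursion}.

Suppose this union misses a member $F$ that is seen by $f_1,\dots,f_h$ but by no proper subfamily. A minimal subfamily of $(g_{a,v})$ that sees $F$ must use every index $a$, and it cannot have more than $h$ members. So it is a transversal, and it is not indexed by $R_0$.

Let $R$ be the set of all $(v_1,\dots,v_h)$ whose transversal does not see $F$. Then $R_0\subseteq R$, and $R$ contains every tuple with a zero component. If two tuples of $R$ differ only in the components $v_a$ and $v_a'$, then the union of their transversals does not see $F$. The function $g_{a,v_a+v_a'}$ is determined by $g_{a,v_a}$ and $g_{a,v_a'}$, so the tuple with component $v_a+v_a'$ lies in $R$ too. Thus $R$ is closed, and no transversal sees $F$. But the whole family $(g_{a,v})$ determines $f_1,\dots,f_h$, so it sees $F$. This contradiction proves~\eqref{recursion}.

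Choose $n$ so large that $n^{1+\varepsilon}\le\frac12(n/(2w))^{1+2\varepsilon}$. For $l\ge n$ we have $w\lceil l/n\rceil\le2wl/n$. So if $E_{h'}(l)=O(l^{1+2\varepsilon})$ for all $h'>h$, then~\eqref{recursion} and induction on $l$ give $E_h(l)=O(l^{1+2\varepsilon})$. By downward induction on $h$ we get $E_1(l)=O(l^{1+2\varepsilon})$ for every $\varepsilon>0$. Hence $d_\F(N)\le(\log N)^{1+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Put $Q=[b]\times\{0,1\}\times\{0,1\}$ and write tuples as $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. Let $\F$ consist of the minors of the relations
$$\{\alpha\in Q^n\mid\alpha_1=\chi,\ \alpha_2=e,\ \alpha_3(i)\ne\alpha_3(i')\},$$
where $\chi\in[b]^n$, the tuple $e\in\{0,1\}^n$ has at most $r$ ones, and $i\ne i'$. Every nonempty minor contains a relation of the same form. Hence
$$d_\F(n)=b^n\lceil\log_2n\rceil\sum_{j\le r}\binom nj.$$
Omitting the condition on $\alpha_3$ removes the factor $\lceil\log_2n\rceil$. In both cases every hitting set separates the coordinates, provided $(b,r)\ne(1,0)$ in the second case.

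For each $n\ge2$ fix a smallest hitting set $\gamma_1,\dots,\gamma_m$. For each $\alpha\in Q^n$ take the partial operation defined only by $f(\gamma_1(i),\dots,\gamma_m(i))=\alpha(i)$, $i\in[n]$. In the resulting partial algebra the hitting set generates $Q^n$. Conversely, if $\alpha\circ\varphi\in F\in\F$, then $\gamma_j\circ\varphi\in F$ for some $j$. So the complement of every member is a subuniverse, and every generating set is a hitting set. Thus the partial algebra has growth $d_\F(n)$ for $n\ge2$. Finally, every finite partial algebra has the same growth as some finite total algebra~\cite[Section 3.1]{KKS1}.
\end{proof}

\end{document}
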